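\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\Jac}{Jac}

\title[Real solutions counted with multiplicity]
      {A fewnomial bound for real solutions counted with multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Consider $n$ real polynomials in $n$ variables with $n{+}k{+}1$ monomials in all,
 whose exponents generate a lattice of odd index. We show that the multiplicities of
 their isolated common zeros in $(\R^\times)^n$ add up to at most
 \[
    2^{Ck^2/\log(k+1)}\,n^k ,
 \]
 where $C$ is an absolute constant. The bound of Bates, Bihan, and Sottile counts
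 only non-degenerate solutions, and it is larger than ours once $k$ is large.
 For fixed $k$, the order $n^k$ is optimal. We also treat lattices of any index and
 lower the bound when the exponents satisfy short linear relations.
\end{abstract}
\maketitle

\section*{Introduction}

Khovanskii~\cite{Kh} bounded the number of non-degenerate positive solutions of $n$
equations in $n$ variables with $n{+}k{+}1$ monomials in terms of $n$ and $k$ alone.
Bihan and Sottile~\cite{BS07} lowered his bound to
$\frac{e^2+3}{4}2^{\binom k2}n^k$, and Wang and Wang~\cite{WW} recently replaced the
constant by $\frac32$ for $n\geq2$. For exponents generating a lattice of odd index,
Bates, Bihan, and Sottile~\cite{BBS} showed that all orthants together contain
fewer than
\begin{equation}\label{Eq:old}
   \frac{e^4+3}{4}\,2^{\binom k2}n^k
\end{equation}
non-degenerate solutions. There can be $\binom{n+k}{k}$ positive
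solutions~\cite{Bi26,WW}, so for fixed $k$ these bounds have the right order in $n$.

Descartes' rule of signs counts roots with multiplicity, but none of these bounds
does. Perturbing the system does not repair this, as a multiple real solution may
split into non-real ones. Gabrielov~\cite{Ga} bounded the multiplicity of a single
solution in terms of $n$ and $k$, and Binyamini~\cite{Bin} refined his method so as to
bound multiplicities by those of algebraic cycles. However, one real solution can have
multiplicity at least $\binom{n+k}{k}$~\cite{BDF}. Multiplying a bound for the number
of solutions by a bound for their multiplicity therefore gives order $n^{2k}$ at best.

We show that, for odd index, the sum of the multiplicities of all isolated solutions
in $(\R^\times)^n$ is at most
\begin{equation}\label{Eq:new}
   2^{Ck^2/\log(k+1)}\,n^k ,
\end{equation}
with $C$ absolute. Thus non-degeneracy can be dropped at no cost in the power of $n$.
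Moreover, the ratio of~\eqref{Eq:new} to~\eqref{Eq:old} is $2^{-(1/2-o(1))k^2}$ as $k$
grows, uniformly in $n$. We have not optimized $C$, and~\eqref{Eq:old} remains the
better bound for non-degenerate solutions when $k$ is small. One would like a bound
$2^{O(k\log k)}n^k$; we have not been able to prove one.

As in~\cite{BS07,BBS}, we pass to a Gale dual system and trade its equations for
iterated Jacobians. The main point is that the real solutions, even the degenerate
ones, cannot be in very special position: a proportion of them that depends only on
$k$ imposes independent conditions on polynomials of degree $O(n{+}k)$. On such a
subset, a form of Gabrielov's complex Rolle theorem can be applied at all points
simultaneously. The saving of $\log k$ in the exponent comes from counting the points
cut out by the iterated Jacobians with a weighted B\'ezout theorem.

Section~1 contains the precise statement and reduces it to a theorem on functions with
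rational differentials. Section~2 proves that theorem.

\section{Gale duality and multiplicities}

Let $n,k\geq1$ and let $\calW=\{0,w_1,\dotsc,w_{n+k}\}\subset\Z^n$ span $\R^n$. We
study systems
\begin{equation}\label{Eq:sparse}
   f_1(x)\ =\ \dotsb\ =\ f_n(x)\ =\ 0
\end{equation}
in which each $f_i$ is a real linear combination of the monomials $x^w$, $w\in\calW$.
The \emph{multiplicity} of a solution of a square analytic system is the dimension of
the ring of holomorphic germs at that point modulo the equations. The solution is
\emph{isolated} if its multiplicity is finite, and \emph{non-degenerate} if it is~$1$.

Let $n-r$ be the rank of $\calW$ modulo $2$, so that $r=0$ exactly when $\Z\calW$ has
odd index in $\Z^n$. A \emph{relation} is a vector
$\beta=(b_1,\dotsc,b_{n+k})\in\Z^{n+k}$ with $\sum b_iw_i=0$, and its length is
$|\beta|=\sum|b_i|$. Throughout the paper,
\[
   \Lambda\ :=\ 2^{Ck^2/\log(k+1)},
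\]
where the absolute constant $C$ may change from one statement to another.

\begin{theorem}\label{Thm:main}
 Let $\beta_1,\dotsc,\beta_k$ be any linearly independent relations. The
 multiplicities of the isolated solutions of~\eqref{Eq:sparse} in $(\R^\times)^n$ have
 sum at most
 \[
    2^r\Lambda\prod_{j=1}^k\min\{n,|\beta_j|\}\ \leq\ 2^r\Lambda\, n^k .
 \]
\end{theorem}

The factor $2^r$ counts the sign changes of the variables that fix every monomial.
The product cannot be improved in general. Indeed, for $d\geq 2$ and small
$\epsilon\neq0$ the system
\[
   x_i=x_1-i+1\quad(1<i<d),\qquad x_1-d+1=\epsilon\,(x_1\dotsb x_{d-1})^{-1}
\]
has $d$ real solutions, and its relations are generated by one of length $d$. Take
$k$ such systems in disjoint variables and add equations $x_i=1$ in further variables.
Whenever $\sum(d_j-1)\leq n$, this gives $d_1\dotsb d_k$ real solutions with $r=0$ and
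$|\beta_j|=d_j$.

We deduce Theorem~\ref{Thm:main} from a more general statement. Let $D\geq1$ be an
integer, let $\Pi\in\R[y_1,\dotsc,y_k]$ be non-zero of degree at most $D$, and set
$M:=\{y\in\R^k\mid\Pi(y)\neq0\}$. For real analytic functions $\psi_j$ on $M$, we call
\begin{equation}\label{Eq:psi}
   \psi_1(y)\ =\ \dotsb\ =\ \psi_k(y)\ =\ 0
\end{equation}
a \emph{system of degree $D$} if every $\Pi\cdot\partial\psi_j/\partial y_i$ is a
polynomial of degree at most~$D$.

\begin{theorem}\label{Thm:general}
 The multiplicities of the isolated solutions in $M$ of a system of degree $D$ have
 sum at most $\Lambda D^k$.
\end{theorem}

\begin{proof}[Proof of Theorem~$\ref{Thm:main}$]
 We use Gale duality~\cite{BS08}, in the following local form. We may assume
 that~\eqref{Eq:sparse} has an isolated solution in $(\R^\times)^n$. Then the $f_i$
 are linearly independent. They are pulled back along
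 $\Phi(x):=(x^{w_1},\dotsc,x^{w_{n+k}})$ from equations of a real affine subspace
 $L$ of dimension $k$. Parametrize $L$ by affine functions
 $p(y)=(p_1(y),\dotsc,p_{n+k}(y))$ of $y\in\R^k$; none of them is identically zero.
 Write $\beta_j=(b_{1,j},\dotsc,b_{n+k,j})$ and set
 \[
    N:=n+k,\qquad \Pi:=p_1\dotsb p_N,\qquad \psi_j:=\sum_{i=1}^Nb_{i,j}\log|p_i| .
 \]
 Each solution $x\in(\R^\times)^n$ determines a point $s\in M$ by $\Phi(x)=p(s)$, and
 $p(s)^{\beta_j}=1$ for all $j$. The kernel of $\Phi$ on $(\R^\times)^n$ has order
 $2^r$, so at most $2^r$ solutions give the same $s$. In logarithmic coordinates
 $\Phi$ is an injective linear map. It therefore identifies the germ of
 $(\C^\times)^n$ at $x$ with the germ at $p(s)$ of the submanifold
 $\sum_ib_{i,j}\log(z_i/p_i(s))=0$, $j=1,\dotsc,k$. On $L$ these equations become the
 $\psi_j$. Hence $x$ and $s$ have the same multiplicity, namely that of the
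 intersection of $L$ with this submanifold.

 Suppose that $|\beta_j|\leq N$. Split $\beta_j=\beta_j^+-\beta_j^-$ into its positive
 and negative parts, and set $R_j:=p^{\beta_j^+}-p^{\beta_j^-}$ and
 $m_j:=\lceil N/|\beta_j|\rceil$. Near each of our points $s$, the polynomial
 $R_j=p^{\beta_j^-}(e^{\psi_j}-1)$ is a unit times $\psi_j$. Replacing $\psi_j$ by
 $R_j^{m_j}$, which has degree at most $2N$, thus multiplies the multiplicity of $s$
 by $m_j$. Doing so for all such $j$ gives a system of degree $3N$. By
 Theorem~\ref{Thm:general}, the sum to be estimated is at most
 $2^r3^k\Lambda\prod_j\min\{N,|\beta_j|\}$. Since $N\leq(k+1)n$, it remains to absorb
 $(3k+3)^k$ into $\Lambda$.
\end{proof}

The first paragraph of this proof also applies to real exponents and positive
solutions, so~\eqref{Eq:new} holds in that setting too.

\section{Proof of Theorem~\ref{Thm:general}}

Fix a system~\eqref{Eq:psi} of degree $D$. We will need iterated Jacobians in a space
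with some extra variables $v$. Let $q$ be $2k$ or $2k+1$, and set
\[
   U\ :=\ \{(y,v)\in\C^k\times\C^{q-k}\mid\Pi(y)\neq0\}.
\]
Regular functions on $U$ are polynomials in $y$, $v$, and $u:=1/\Pi$. Give each $y_i$
weight $1/D$, and give $u$ and each $v_i$ weight $1$. Let $\calR_d$ be the space of
functions represented by polynomials of weighted degree at most $d$. Partial
derivatives map $\calR_d$ into $\calR_{d+2}$, because $du=-u^2d\Pi$.

Let $1\leq m\leq q$, let $\omega_1,\dotsc,\omega_m$ be closed $1$-forms on $U$, and let
$Q=(Q_1,\dotsc,Q_{q-m})$ be functions on $U$. Assume that the $Q_i$ and the
coefficients of all $\omega_j$ and $dQ_i$ lie in $\calR_4$. Define
$\Gamma_1,\dotsc,\Gamma_m$ successively by
\[
  \Gamma_c\,dy\wedge dv\ =\ d\Gamma_1\wedge\dotsb\wedge d\Gamma_{c-1}\wedge
   \omega_c\wedge\dotsb\wedge\omega_m\wedge dQ_1\wedge\dotsb\wedge dQ_{q-m},
\]
where $dy\wedge dv$ is the standard volume form.

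\begin{lemma}\label{L:Jacobians}
 For $a\in\C^{q-m}$ and $\epsilon_1,\dotsc,\epsilon_m\in\C^\times$, the system
 \[
    Q=a,\qquad \Gamma_1=\epsilon_1,\ \dotsc,\ \Gamma_m=\epsilon_m
 \]
 has at most $\Lambda D^k$ isolated solutions in $U$.
\end{lemma}

For a finite set $S\subset\R^k$, let $h(S)$ be the dimension of the space of functions
on $S$ given by polynomials of degree at most $D$. Write $\mu_s$ for the multiplicity
of a solution $s$ of~\eqref{Eq:psi}. Lemma~\ref{L:Jacobians} is used once for each
part of the next lemma.

\begin{lemma}\label{L:estimates}
 Let $S\subset M$ be a finite set of isolated solutions of~\eqref{Eq:psi}.
 \begin{enumerate}
  \item[$(1)$] $|S|\leq\Lambda\, h(S)$.
  \item[$(2)$] If $h(S)=|S|$, then $\sum_{s\in S}\mu_s\leq\Lambda D^k$.
 \end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{Thm:general}$]
 Take finitely many isolated solutions $s_1,s_2,\dotsc$ in $M$, listed by decreasing
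 multiplicity. Let $S$ consist of those $s_j$ for which
 $h(\{s_1,\dotsc,s_j\})>h(\{s_1,\dotsc,s_{j-1}\})$. Then $h(S)=|S|$. By
 Lemma~\ref{L:estimates}(1), for each $j$ at least $j/\Lambda$ of the points
 $s_1,\dotsc,s_j$ lie in $S$. Summation by parts and Lemma~\ref{L:estimates}(2) give
 \[
    \sum_j\mu_{s_j}\ \leq\ \Lambda\sum_{s\in S}\mu_s\ \leq\ \Lambda^2D^k .
 \]
 Doubling $C$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:Jacobians}$]
 The degree of $\Gamma_c$ may double at each step, so B\'ezout's theorem applied
 directly gives a quadratic exponent. We slow this growth by treating some Taylor
 coefficients of the $\Gamma_c$ as new unknowns.

 \smallskip\noindent\emph{A recursion for Taylor coefficients.}
 Let $V_c\subset U$ be defined by $Q=a$ and $\Gamma_i=\epsilon_i$ for $i\leq c$. Let
 $c\geq1$ and $z\in V_c$. Since $\Gamma_c(z)\neq0$, the variety $V_{c-1}$ is smooth at
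 $z$, and the local primitives $t_c,\dotsc,t_m$ of $\omega_c,\dotsc,\omega_m$ that
 vanish at $z$ are coordinates on it. Expand
 \[
    G_c\ :=\ (\Gamma_c-\epsilon_c)|_{V_{c-1}}\ =\
    \sum_{\alpha\neq0}a_{c,\alpha}(z)\,t^\alpha .
 \]
 Write $\alpha=(j,\gamma)$, where $j$ is the exponent of $t_c$ and $\gamma$ that of
 $t':=(t_{c+1},\dotsc,t_m)$. For $c<m$ we have
 $\Gamma_{c+1}=\Gamma_c\,\partial G_c/\partial t_c$ on $V_{c-1}$ near $z$. Thus
 \begin{equation}\label{Eq:pivot}
    V_{c+1}\ =\ \{z\in V_c\mid a_{c,(1,0)}(z)=\epsilon_{c+1}/\epsilon_c\}.
 \end{equation}
 Near a point of $V_{c+1}$, the hypersurface $V_c$ of $V_{c-1}$ is therefore a graph
 $t_c=g(t')$ with $g(0)=0$, and
 \[
   g=-\frac{\epsilon_c}{\epsilon_{c+1}}\sum a_{c,(j,\gamma)}\,g^j\,t'^{\gamma},
   \qquad
   G_{c+1}=\epsilon_c\sum j\,a_{c,(j,\gamma)}\,g^{j-1}\,t'^{\gamma},
 \]
 where both sums omit $(j,\gamma)=(0,0)$ and $(1,0)$. The first equation determines
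 the coefficients of $g$ recursively. Assign to $a_{c,(j,\gamma)}$ the multidegree
 $(j-1,\gamma)$. By induction, the coefficient of $t'^\gamma$ is homogeneous of
 multidegree $(-1,\gamma)$ in $g$, and so of multidegree $(0,\gamma)$ in $G_{c+1}$.
 Hence on $V_{c+1}$ the function $a_{c+1,\gamma}$ is a polynomial $H_{c,\gamma}$ in
 the $a_{c,\alpha}$, with constant coefficients, all of whose monomials
 $\prod_ia_{c,\alpha_i}$ satisfy
 \begin{equation}\label{Eq:homogeneous}
    \alpha_i=(j_i,\gamma_i)\neq(0,0),(1,0),\qquad
    \sum_i(j_i-1)=0,\qquad \sum_i\gamma_i=\gamma .
 \end{equation}
 Such a monomial has at most $2|\gamma|$ factors. Indeed, at most $|\gamma|$ factors
 have $\gamma_i\neq0$, and these include all with $j_i=0$. The other factors have
 $j_i\geq2$, so they are no more numerous than those with $j_i=0$.

 \smallskip\noindent\emph{Small and large indices.}
 Set $\ell:=\lceil\frac14\log q\rceil$, with the natural logarithm, and
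 $\theta:=1+1/\ell$. Define a norm on multi-indices of any length by
 $\|(n_0,n_1,\dotsc)\|:=\sum\theta^in_i$. Then $\|(j,\gamma)\|=j+\theta\|\gamma\|$,
 and~\eqref{Eq:homogeneous} gives $\sum_i(\|\alpha_i\|-1)=\theta\|\gamma\|$, where all
 terms are non-negative. Call $\alpha\neq0$ \emph{small} if $\|\alpha\|<\ell+1$, and
 \emph{large} otherwise. A large index has $\|\alpha\|\leq\theta(\|\alpha\|-1)$, so
 \begin{equation}\label{Eq:large}
    \sum_{\alpha_i\text{ large}}\|\alpha_i\|\ \leq\ \theta^2\|\gamma\| .
 \end{equation}
 Since $\sum_{i\geq0}e^{-\theta^i}\leq\sum_{i\geq0}e^{-1-i/\ell}\leq(\ell+1)/e$, and
 $-\log(1-x)\leq2x$ for $0\leq x\leq1/e$, the number of small indices of a given
 length is at most
 \begin{equation}\label{Eq:small}
    \sum_\alpha e^{\ell+1-\|\alpha\|}\ \leq\
    e^{\ell+1}\prod_{i\geq0}\bigl(1-e^{-\theta^i}\bigr)^{-1}\ \leq\
    e^{2\ell+2}\ \leq\ e^4\sqrt q .
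 \end{equation}

 \smallskip\noindent\emph{A polynomial system for $V_m$.}
 Set $\lambda_c:=8q\,\theta^{4(c-1)}$. For $1\leq c<m$ and small $\alpha$, introduce
 an unknown $X_{c,\alpha}$ of weight $\lambda_c/\ell$. We construct polynomials
 $A_{c,\alpha}$, for all $\alpha\neq 0$, in $y,v,u$ and the $X_{c',\alpha'}$ with
 $c'<c$, such that
 \begin{equation}\label{Eq:degree}
    A_{c,\alpha}\ \text{ has weighted degree at most }\ \lambda_c\|\alpha\| .
 \end{equation}
 Where $\Gamma_1\neq0$, let $\partial_1,\dotsc,\partial_q$ be the vector fields dual
 to $\omega_1,\dotsc,\omega_m,dQ$. By Cramer's rule, $\Gamma_1\partial_i$ maps
 $\calR_d$ into $\calR_{d+4q}$. As $\Gamma_1\in\calR_{4q}$, induction gives
 $\Gamma_1^{2|\alpha|-1}\partial^\alpha\Gamma_1\in\calR_{8q|\alpha|}$. On $V_1$ this
 function equals $\epsilon_1^{2|\alpha|-1}\alpha!\,a_{1,\alpha}$. So $a_{1,\alpha}$ is
 represented on $V_1$ by a polynomial $A_{1,\alpha}$ satisfying~\eqref{Eq:degree}.

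 To obtain $A_{c+1,\gamma}$ from $H_{c,\gamma}$, replace $a_{c,\alpha}$ by
 $X_{c,\alpha}$ if $\alpha$ is small and by $A_{c,\alpha}$ if it is large.
 By~\eqref{Eq:large} and the bound on the number of factors, the result has weighted
 degree at most
 \[
    \lambda_c\theta^2\|\gamma\|+2|\gamma|\lambda_c/\ell\ \leq\
    \theta^4\lambda_c\|\gamma\|\ =\ \lambda_{c+1}\|\gamma\| ,
 \]
 which proves~\eqref{Eq:degree}. Now consider the square polynomial system
 \begin{gather*}
    u\,\Pi=1,\qquad X_{c,\alpha}=A_{c,\alpha}\quad(c<m,\ \alpha\text{ small}),\\
    Q=a,\qquad\Gamma_1=\epsilon_1,\qquad
    A_{c,(1,0)}=\epsilon_{c+1}/\epsilon_c\quad(c<m).
 \end{gather*}
 The first line expresses $u$ and the $X_{c,\alpha}$ as regular functions on $U$. With
 these values, induction on $c$ shows that $A_{c,\alpha}=a_{c,\alpha}$ on $V_c$.
 By~\eqref{Eq:pivot}, the second line then defines $V_m$.

 If the unknowns of a square system have positive rational weights, then the number of
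 its isolated solutions is at most the product of the weighted degrees divided by the
 product of the weights. (Scale the weights to integers, replace each unknown of
 weight $d$ by a general constant plus the $d$th power of a new unknown, and apply
 B\'ezout's theorem.) Here each $X_{c,\alpha}$, together with its equation,
 contributes a factor of at most $\ell(\ell+1)$, and by~\eqref{Eq:small} there are at
 most $e^4q^{3/2}$ of them. Also $\prod_{c<m}\lambda_c\leq(8q)^qe^{2q^2/\ell}$. Hence
 $V_m$ has at most
 \[
    2\cdot4^{q}\cdot4q\cdot(8q)^q\,e^{2q^2/\ell}\,
    \bigl(\ell(\ell+1)\bigr)^{e^4q^{3/2}}\,D^k\ =\ 2^{O(q^2/\log q)}D^k
 \]
 isolated points.
\end{proof}

For Lemma~\ref{L:estimates}(1) we need the Khovanskii--Rolle theorem~\cite{Kh} for
compact curves. We recall its short proof.

\begin{lemma}\label{L:Rolle}
 Let $\Omega\subset\R^q$ be open and let $\phi\colon\Omega\to\R^q$ be analytic.
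 Suppose that $\phi=a$ has at least $N$ non-degenerate solutions. Fix $c$, let a hat
 denote omission of the $c$th coordinate, and suppose that the fibers of $\hat\phi$
 over all points near $\hat a$ are compact. If $b$ is a regular value of $\hat\phi$
 close enough to $\hat a$, then for all small $\epsilon\neq0$ the system
 $\hat\phi=b$, $\Jac(\phi)=\epsilon$ has at least $N$ non-degenerate solutions.
\end{lemma}

\begin{proof}
 The curve $\hat\phi=b$ is a finite union of circles, on which $\phi_c=a_c$ has at
 least $N$ simple solutions. On this curve, $\Jac(\phi)$ is the derivative of $\phi_c$
 along a nowhere vanishing vector field. It thus takes both signs on each arc between
 cyclically consecutive solutions, and there are at least $N$ such arcs. Being
 analytic, it has only finitely many critical values on the curve.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:estimates}(1)$]
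 If $h(S)$ were small, there would be polynomials of degree $D$ vanishing to high
 order on $S$, and we will turn these into too many real solutions of another system.
 Inequality~\eqref{Eq:Dyson} below is a real analogue of Dyson's lemma~\cite{EV}, and
 the count of vanishing conditions resembles the one used for joints in~\cite{TYZ}.

 Replacing $S$ by a non-empty subset which minimizes $\kappa:=h(S)/|S|$, we may assume
 that $h(S')\geq\kappa|S'|$ for all $S'\subset S$. We must show that
 $\kappa\geq1/\Lambda$.

 Fix $\sigma\in\R_{>0}^k$ with rationally independent coordinates. For
 $\alpha\in\N^k$, let $\calF_\alpha$ be the space of real polynomials $P$ of degree at
 most $D$ such that $\partial^\gamma P$ vanishes on $S$ whenever
 $\sigma\cdot\gamma<\sigma\cdot\alpha$. Here derivatives are taken with respect to
 $y$. Set
 \[
    E_\alpha\ :=\ \{(\partial^\alpha P)|_S\mid P\in\calF_\alpha\},
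 \]
 and let $S_\alpha$ be the set of points of $S$ at which some element of $E_\alpha$ is
 non-zero. The $E_\alpha$ are the successive quotients of the filtration
 $\calF_\alpha$, so their dimensions sum to $\binom{D+k}{k}$. Differentiation in $y_i$
 maps $\calF_{\alpha+e_i}$ into $\calF_\alpha$, so $E_{\alpha+e_i}\subset E_\alpha$.
 In particular $E_\alpha$ consists of elements of $E_0$ which vanish outside
 $S_\alpha$, whence
 $\dim E_\alpha\leq h(S)-h(S\setminus S_\alpha)\leq\kappa|S_\alpha|$.

 Let $d_i(s)$ be the largest $j$ with $s\in S_{je_i}$. If $s\in S_\alpha$, then
 $\alpha_i\leq d_i(s)$ for all $i$. Therefore
 \[
    \frac{D^k}{k!}\ \leq\ \kappa\sum_\alpha|S_\alpha|\ \leq\
    \kappa\sum_{s\in S}\prod_{i=1}^k(1+d_i(s)).
 \]
 Expanding the product and absorbing $2^kk!$ into $\Lambda$, we see that it suffices
 to prove
 \begin{equation}\label{Eq:Dyson}
    \sum_{s\in S}\ \prod_{i\in I}d_i(s)\ \leq\ \Lambda D^k
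    \qquad\text{for every }I\subset\{1,\dotsc,k\}.
 \end{equation}

 For $i\in I$ and $0\leq j\leq D$, choose a general $P_{i,j}\in\calF_{je_i}$. Then
 $c_{i,j}(s):=\partial_i^jP_{i,j}(s)/j!$ is non-zero exactly when $j\leq d_i(s)$. For
 $\zeta,\tau>0$, form the polynomial of Viro type
 \[
    T_i\ :=\ \sum_{j=0}^D\zeta^{j^2}\tau^{-j\sigma_i}P_{i,j}.
 \]
 By the definition of $\calF_{je_i}$, for each $s\in S$ we have
 \[
    \lim_{\tau\to0}T_i(s_1+\tau^{\sigma_1}Y_1,\dotsc,s_k+\tau^{\sigma_k}Y_k)
    \ =\ \sum_{j=0}^{d_i(s)}\zeta^{j^2}c_{i,j}(s)\,Y_i^j .
 \]
 Fix $\zeta$ so small that in each of these limits the $j$th term dominates the sum of
 the others at $Y_i=\pm\zeta^{-2j}$, for all $j\leq d_i(s)$. For each $j<d_i(s)$ there
 is then a real root with $\zeta^{-2j}<|Y_i|<\zeta^{-2j-2}$, so the limit has $d_i(s)$
 simple real roots. Hence for small $\tau$ the system
 \begin{equation}\label{Eq:local}
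    y_j=s_j\quad(j\notin I),\qquad T_i=0\quad(i\in I)
 \end{equation}
 has $\prod_{i\in I}d_i(s)$ non-degenerate real solutions that tend to $s$ with
 $\tau$.

 The equations $y_j=s_j$ depend on $s$. We remove them by applying
 Lemma~\ref{L:Rolle} near each $s$, using $\psi=(\psi_1,\dotsc,\psi_k)$ to keep the
 curves compact. Choose disjoint closed balls $B_s\subset M$ centered at the points of
 $S$, and $\eta>0$ with $|\psi|^2>4\eta$ on their boundaries. Introduce real variables
 $v_0,\dotsc,v_k$ and set
 \[
    T_0\ :=\ v_0^2+\dotsb+v_k^2+\delta\,\bigl(y_1^2+\dotsb+y_k^2+\Pi(y)^{-2}\bigr),
 \]
 with $\delta>0$ so small that $T_0(s,0)<\eta$ for all $s\in S$. Fix a small $\tau$.
 Our solutions of~\eqref{Eq:local} extend to solutions with $v_0>0$ of
 \[
    y_j=s_j\ \ (j\notin I),\quad v_j-\psi_j=0\ \ (1\leq j\leq k),\quad
    T_i=0\ \ (i\in I),\quad T_0=\eta ,
 \]
 and these are again non-degenerate.

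 Use Lemma~\ref{L:Rolle} to replace the first $m:=2k-|I|$ of these equations by
 Jacobian equations, one after another. For the first $k-|I|$ steps, work separately
 in each set $\Omega_s:=\operatorname{int}(B_s)\times\R^{k+1}$. The fibers are
 compact, since no point over the boundary of $B_s$ has all $v_j-\psi_j$ near $0$ and
 $T_0$ near $\eta$. By Sard's theorem, we can use the same perturbation of the right
 hand sides, and the same $\epsilon$, for all $s$. After these steps the system no
 longer depends on $s$, and it has at least $\sum_s\prod_{i\in I}d_i(s)$
 non-degenerate solutions. For the remaining $k$ steps, work in $M\times\R^{k+1}$,
 where the level sets of $T_0$ are compact. Keep all perturbations so small that the
 earlier values $\epsilon$ stay non-zero.

 We arrive at a system as in Lemma~\ref{L:Jacobians}, with $q=2k+1$. Its forms are the
 $dy_j$ for $j\notin I$ and the $dv_j-d\psi_j$, and $Q$ consists of $T_0$ and the
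 $T_i$ for $i\in I$. That lemma gives~\eqref{Eq:Dyson}.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:estimates}(2)$]
 As in Gabrielov's work~\cite{Ga}, the Riemann--Hurwitz formula takes the place of
 Rolle's theorem. It yields nothing on a component that covers a disc only once, and
 we use interpolation to exclude such components.

 Since $h(S)=|S|$, for each $s\in S$ there is a polynomial $L_s$ of degree at most $D$
 which is $1$ at $s$ and $0$ on the rest of $S$. Set
 \[
    P_i:=\sum_{s\in S}(y_i-s_i)L_s^2,\qquad Q_i:=v_iP_i\qquad(i=1,\dotsc,k).
 \]
 We work in $U\subset\C^{2k}$ near the points $o_s:=(s,0)$, where the $\psi_j$ extend
 holomorphically. The functions $P_i,v_i$ are local coordinates centered at each
 $o_s$. Let $\phi_1,\dotsc,\phi_k$ be complex linear combinations of
 $\psi_1,\dotsc,\psi_k,v_1,\dotsc,v_k$, with coefficients independent of $s$. As
 $\deg P_i\leq3D$, Lemma~\ref{L:Jacobians} applies to $Q$ and $\omega_j:=d\phi_j$,
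 with $m=k$.

 For $0\leq c\leq k$, write $F:=(Q,\Gamma_1,\dotsc,\Gamma_c)$ and
 $\phi:=(\phi_{c+1},\dotsc,\phi_k)$. We claim that for each $c$ we can choose the
 $\phi_j$, small disjoint closed balls $B_s$ centered at the $o_s$, and sequences
 $a_\nu\in(\C^\times)^{k+c}$ and $b_\nu\to0$ in $\C^{k-c}$, so that the following hold
 for all $s$, with $W_\nu:=F^{-1}(a_\nu)$.
 \begin{enumerate}
  \item[(a)] If points $z_\nu\in W_\nu\cap B_s$ converge along a subsequence to a zero
        of $\phi$, then this zero is $o_s$.
  \item[(b)] For large $\nu$, the system $F=a_\nu$, $\phi=b_\nu$ has at least
        $2^{-c}\mu_s$ non-degenerate solutions in the interior of $B_s$.
 \end{enumerate}
 For $c=k$, (b) and Lemma~\ref{L:Jacobians} give $\sum_s\mu_s\leq2^k\Lambda D^k$,
 which suffices.

 By (a), the solutions in (b) tend to $o_s$. So we may shrink the balls and pass to
 subsequences. We may also perturb each $(a_\nu,b_\nu)$ by a sufficiently small
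 amount, since by compactness the new set $W_\nu\cap B_s$ then lies within $1/\nu$ of
 the old one.

 Let $c=0$. The set $Q=0$ has dimension $k$ at $o_s$, and $o_s$ is an isolated zero of
 $(\psi,v)$. So for general $\phi_j$, each $o_s$ is an isolated zero of $(Q,\phi)$.
 Its multiplicity is at least $\mu_s$, because the ideal $(Q,\phi)$ is contained in
 the ideal $(\psi,v)$. Take small balls, and let $(a_\nu,b_\nu)\to0$ be regular values
 of $(Q,\phi)$ with non-zero coordinates. Then (a) and (b) hold.

 Suppose that the claim holds for some $c<k$, and set $d:=k-c$. We may assume that
 each $a_\nu$ is a regular value of $F$, so that $W_\nu$ is smooth of dimension $d$.

 \smallskip\noindent\emph{Choice of $\phi_{c+1}$.}
 By (a), there is $\rho>0$ with $|\phi|>2\rho$ on $W_\nu\cap\partial B_s$ for large
 $\nu$. The fibers of $\phi$ on $W_\nu\cap B_s\cap\{|\phi|<\rho\}$ are then compact
 analytic subsets of an open ball, hence finite. So $\Gamma_{c+1}$, which defines the
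 critical locus of $\phi|_{W_\nu}$, does not vanish identically on any component of
 $W_\nu$ meeting this set. After we shrink the balls, the sets
 $W_\nu\cap B_s\cap\{\Gamma_{c+1}=0\}$ thus lie in algebraic sets of dimension less
 than $d$ and of bounded degree. Along a subsequence, all their limit points lie in
 one algebraic set $Z$ of dimension less than $d$. To see this, note that the image of
 each under the projection to any $d$ coordinates is annihilated by a polynomial of
 bounded degree and norm $1$, and take limits of these polynomials.

 By Sard's theorem, applied to the smooth strata of $Z$ near the $o_s$, the map
 $[\phi]\colon Z\setminus\{\phi=0\}\to\P^{d-1}$ has a discrete fiber over some point.
 A linear change of $\phi$ with determinant $1$ moves this point to
 $[1:0:\dotsb:0]$, and does not alter $\Gamma_1,\dotsc,\Gamma_{c+1}$. Make this
 change, in $b_\nu$ as well, and set $\phi':=(\phi_{c+2},\dotsc,\phi_k)$. The points
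 of the analytic set $Z\cap\{\phi'=0\}$ at which $\phi_{c+1}\neq0$ are isolated in it,
 so they do not accumulate at $o_s$. Shrink the balls so that they contain no such
 point. Then (a) holds for $(F,\Gamma_{c+1})$, $(a_\nu,0)$, and $\phi'$ in place of
 $F$, $a_\nu$, and $\phi$.

 \smallskip\noindent\emph{Counting critical points.}
 Choose $\rho$ as above for the new balls and the new $\phi$. Let $b'_\nu$ consist of
 the last $d-1$ coordinates of $b_\nu$; we may assume that it is a regular value of
 $\phi'|_{W_\nu}$. For large $\nu$, the set
 \[
    C_\nu\ :=\ W_\nu\cap B_s\cap\{\phi'=b'_\nu,\ |\phi_{c+1}|<\rho\}
 \]
 is a smooth complex curve in the interior of $B_s$, and $\phi_{c+1}$ maps it properly
 to the disc of radius $\rho$. By (b), this branched cover has degree at least
 $2^{-c}\mu_s$.

 For large $\nu$, no component of $C_\nu$ has degree $1$. Otherwise there would be
 holomorphic sections $g_\nu$ of the cover for infinitely many $\nu$. By Montel's
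 theorem, a subsequence converges to a map $g$ with $\phi(g(t))=(t,0,\dotsc,0)$, and
 $g(0)=o_s$ by (a). The functions $P_i\circ g_\nu$ and $v_i\circ g_\nu$ have no zeros,
 since their product is a coordinate of $a_\nu$. Their limits vanish at $0$, and so
 vanish identically by Hurwitz's theorem. As the $P_i,v_i$ are coordinates at $o_s$,
 the map $g$ is constant, a contradiction.

 A connected branched cover of a disc of degree $j\geq2$ has at least $j-1\geq j/2$
 critical points, counted with multiplicity. On $C_\nu$, the function $\Gamma_{c+1}$
 is the derivative of $\phi_{c+1}$ along a nowhere vanishing vector field. It
 therefore has at least $2^{-c-1}\mu_s$ zeros there, counted with multiplicity. For
 sufficiently small $\epsilon_\nu\neq0$, the equation $\Gamma_{c+1}=\epsilon_\nu$ has
 at least as many simple solutions on $C_\nu$, for every $s$. The sequences
 $(a_\nu,\epsilon_\nu)$ and $b'_\nu$ then satisfy (a) and (b) for $c+1$.
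\end{proof}

\end{document}
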